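\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Zn}{n^{-1}\Z^d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\En}{\cE^{(n)}}
\newcommand{\Cn}{C^{(n)}}
\newcommand{\Xn}{X^{(n)}}
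\newcommand{\Un}{U^{(n)}}
\newcommand{\hUn}{\widehat U^{(n)}}
\newcommand{\Hn}[1]{\Vert #1\Vert_{H_n}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Markov chain approximations with critical drift]{Markov chain approximations for nonsymmetric processes with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the convergence of a class of nonsymmetric Markov chains on $\Zn$ to Markov processes on $\R^d$. The drift may be of arbitrary size in a scaling critical space, so that no uniform G\r{a}rding inequality holds. For chains of order $\alpha<2$, convergence in law from all starting points is equivalent to convergence of the bilinear forms on test functions. For $\alpha=2$ the same is true under a compactness condition on the mean displacement. This extends the central limit theorems of Weidner to the endpoint exponent and provides necessary and sufficient conditions for convergence. For diffusions, the resulting class of drifts, $L^{d,q}+L^\infty$ with $q<\infty$, is optimal in the Lorentz scale.
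\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with scaling limits of the Markov chains $\Xn$ on $\Zn$ generated by
\[
L^{(n)}u(x)=2n^{\alpha}\sum_{y\in\Zn}(u(y)-u(x))\Cn(x,y),
\]
where $\alpha\in(0,2]$ and the conductances $\Cn\ge0$ need not be symmetric. Typical limits have generators
\begin{equation}\label{eq:gens}
\partial_j(a_{ij}\partial_iu)-2b_i\partial_iu
\qquad\text{or}\qquad
2\,\mathrm{p.v.}\int_{\R^d}(u(y)-u(x))K(x,y)\,dy
\end{equation}
with merely measurable coefficients. We address two classical questions.
\begin{itemize}
\item[(i)] For which sequences $(\Cn)$ do the chains converge, and what is the limit?
\item[(ii)] Which processes with generators \eqref{eq:gens} arise as such limits?
\end{itemize}
Our main result is Theorem~\ref{thm:main}, which answers (i) by a necessary and sufficient condition. Theorems~\ref{thm:CLTl} and~\ref{thm:CLTnl} express this condition in terms of coefficients. Question (ii) is treated in Theorems~\ref{thm:approxl} and~\ref{thm:approxnl}.

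For symmetric conductances these problems were studied in \cite{StZh97,BaKu08} for diffusions, in \cite{HuKa07,CKK13} for jump processes, and in \cite{BKU10} for diffusions with jumps. Deuschel and Kumagai \cite{DeKu13} obtained nonsymmetric diffusion matrices from chains built out of bounded cycles. Mimica, Sandri\'c and Schilling \cite{MSS18} treated nonsymmetric jump processes by Mosco convergence and semimartingale methods, without regularity estimates. See \cite{Ito26} for recent results on perturbations of resistance forms.

The work closest to ours is that of Weidner \cite{Wei23}. He measures the antisymmetric part $\Cn_a$ against a symmetric reference conductance $J^{(n)}$ through
\[
W^{(n)}(x)=n^\alpha\sum_y \Cn_a(x,y)^2/J^{(n)}(x,y),
\]
a discrete counterpart of $|b|^2$. His central limit theorems \cite[Theorems 5.7 and 5.12]{Wei23} give sufficient conditions for convergence when $(W^{(n)})$ is bounded in $L^\theta$ for some $\theta>d/\alpha$. They rest on a G\r{a}rding inequality that is uniform in $n$. At $\theta=d/\alpha$ this inequality is lost unless the norm is small, see \cite[Remark 2.9]{Wei23}. We improve these theorems in four respects.
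\begin{itemize}
\item \emph{Critical drifts.} It suffices that $(W^{(n)})$ is bounded in $L^{d/\alpha,q}+L^\infty$ for some $q<\infty$. In particular $\theta=d/\alpha$ is allowed, without smallness or equi-integrability. For $\alpha=2$ the conclusion is false if $q=\infty$ or $\theta<d/2$ (Example~\ref{ex:sharp}).
\item \emph{Necessary and sufficient conditions.} In the setting of \cite{Wei23} with $\alpha<2$, the chains converge if and only if their jump measures converge vaguely off the diagonal. The additional hypotheses of \cite{Wei23} on small jumps and on the limit kernel are not needed. For $\alpha=2$, given convergence of the diffusion matrices, the chains converge if and only if the drifts converge as distributions. In \cite{Wei23} the drifts are required to converge strongly.
\item \emph{No hypothesis on the limit.} We prove that the limit form is closable and bounded from below, and that its process is a conservative Feller process.
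\item \emph{A larger class of chains.} The principal part may itself be nonsymmetric, provided it preserves the counting measure and satisfies a sector condition. Thus a drift can be added to cycle walks as in \cite{DeKu13}, a combination that is anticipated but not carried out in \cite{Wei23}. Unbounded range is allowed also for $\alpha=2$.
\end{itemize}
We assume $d>\alpha$ throughout, a restriction that is also inherent in the Sobolev inequality used in \cite{Wei23}. We do not claim optimality of the drift class for $\alpha<2$.

We now describe the proof and the origin of its ingredients. Only elliptic estimates are used. G\r{a}rding's inequality is replaced by an a priori bound, obtained by cutting the range of a subsolution into boundedly many slices. For differential operators this idea is due to Bottaro and Marina \cite{BoMa73}, and scale invariant regularity for drifts in Lorentz spaces was developed by Mourgoglou \cite{Mou19} and Sakellaris \cite{Sak21}. A chain can jump across slices, and our observation is that such jumps have a favorable sign. For a fixed nonlocal operator on $\R^d$, H\"older estimates at $\theta=d/\alpha$ are contained in \cite{KaWe22}. There the drift is absorbed into the symmetric energy, which cannot be done uniformly over a bounded subset of $L^{d/\alpha}$.

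H\"older and exit time estimates then follow by De Giorgi's method. We use barriers instead of cutoff factors, as in \cite{CCV11}, and a Whitney decomposition shows that the sector condition alone controls the barriers. This parallels the results of \cite{SSSZ12} on divergence free drifts. The limit is identified through dual resolvents, in the spirit of the abstract criteria of Hino \cite{Hin98} and T\"olle \cite{Tol26}, which presuppose a uniform lower bound and a given limit form. That weak convergence of kernels can suffice for nonlocal operators is familiar from the symmetric case, see \cite{BKU10,KPZ19}.

\subsection{Outline}
Section~\ref{sec:prelim} contains the assumptions and the a priori bound. H\"older estimates are proved in Section~\ref{sec:reg} and exit time estimates in Section~\ref{sec:tight}. The main results are stated and proved in Section~\ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

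Each point of $\Zn$ has mass $n^{-d}$. Integrals without a differential, the volume $|E|$, the mean $[u]_E$, the norms $\Vert\cdot\Vert_p$ and the scalar product $\langle\cdot,\cdot\rangle$ refer to this measure. Functions and sets on $\R^d$ are tacitly restricted to the lattice. Lattice functions are extended as constants on the cells $I_x=x+[0,1/n)^d$. We write $\nabla^{(n)}_ju(x)=n(u(x+e_j/n)-u(x))$ and
\[
\tau_{z,r}(x)=1\wedge(2-2|x-z|/r)_+ .
\]
This function equals $1$ on $B_{r/2}(z)$ and vanishes outside $B_r(z)$. Centers are often omitted.

We work with the jump rates $Q=2n^\alpha\Cn$, which vanish on the diagonal, and we suppress the index $n$ in $L=L^{(n)}$ and in kernels. For a kernel $M\ge0$ put
\begin{gather*}
\cE^M(u,v)=\int v(x)\sum_y(u(x)-u(y))M(x,y),\\
\Gamma_M(u)(x)=\sum_y(u(y)-u(x))^2M(x,y),\qquad
\Gamma^+_M(u)(x)=\sum_y(u(y)-u(x))_+^2M(x,y).
\end{gather*}
The form of the chain is $\En(u,v)=\cE^Q(u,v)=\langle-Lu,v\rangle$, and $\En_\lambda=\En+\lambda\langle\cdot,\cdot\rangle$.

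\subsection{Main assumptions}

We split the rates into a principal part $S$ and a drift $D$. Finitely many indices $n$ may always be discarded.

\begin{assumption}[\textbf A]
There are $\Lambda\ge2d$, $\lambda_0\ge1$, $N\in\N$ and, for each $n$, kernels $S,D,J\ge0$ with $Q=S+D$, such that the following holds with
\[
\Hn{u}^2=\frac12\int\Gamma_S(u)+\lambda_0\Vert u\Vert_2^2,\qquad W(x)=\sum_y\frac{D(x,y)^2}{J(x,y)}\quad(0/0:=0).
\]
\begin{itemize}
\item[(Tail)] For all $x$ and $0<r\le1$,
\[
\sum_y\Big(1\wedge\frac{|x-y|^2}{r^2}\Big)\big(Q(x,y)+Q(y,x)\big)\le\Lambda r^{-\alpha}.
\]
Moreover, $\omega(R):=\sup_{n,x}\sum_{|y-x|\ge R}Q(x,y)\to0$ as $R\to\infty$.
\item[(Sec)] $\sum_yS(x,y)=\sum_yS(y,x)$ for all $x$, and $|\cE^S(u,v)|\le\Lambda\Hn u\Hn v$ for $u,v\in L^2$.
\item[(Sob)] $\Vert u\Vert^2_{2d/(d-\alpha)}\le\Lambda\Hn u^2$ for $u\in L^2$.
\item[(Poinc)] For bounded $u$, $z\in\R^d$ and $\Lambda/n\le r\le1/\Lambda$,
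\[
\int_{B_r(z)}(u-[u]_{B_r(z)})^2\le\Lambda r^\alpha\int_{B_{\Lambda r}(z)}\Gamma_S^+(u).
\]
\item[(K)] $\int\Gamma_J(u)\le\Hn u^2$ and $\int Wu^2\le\Lambda\Hn u^2$ for $u\in L^2$, and there are no $N$ pairwise disjoint heavy sets. Here $E\subset\Zn$ is called \emph{light} if $\int_EWu^2\le\frac14\Hn u^2$ for all $u\in L^2$, and \emph{heavy} otherwise.
\end{itemize}
\end{assumption}

By (Tail) with $r=1/n$, the total rates into and out of a site are at most $\Lambda n^\alpha$. So $\Xn$ does not explode and $L$ is bounded on every $L^p$. By the first part of (Sec), $\Hn u^2=\cE^S(u,u)+\lambda_0\Vert u\Vert_2^2$.

\begin{remark}
(Sec) is trivial for symmetric $S$. It also holds if $S$ is a positive combination of oriented cycles of bounded length, as in \cite{DeKu13}. Indeed, on each cycle one may subtract from $v$ its value at one vertex and apply the Cauchy--Schwarz inequality. For $\alpha=2$, (Sob) and (Poinc) are inherited from the simple random walk if every site can be reached from each neighbor in boundedly many steps of length $O(1/n)$ and $S$-rate at least $\eps n^2$.
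\end{remark}

Next we state the critical version of the hypotheses of \cite{Wei23}. Let $Q_s,Q_a$ be the symmetric and antisymmetric parts of $Q$. Put $\cD^M_B(u)=\int_B\sum_{y\in B}(u(x)-u(y))^2M(x,y)$ and $\cD^M=\cD^M_{\R^d}$.

\begin{assumption}[\textbf B]
There are $A,\sigma>0$, $q<\infty$ and symmetric kernels $J_0\ge0$ such that, for all $n$ and all balls centered on the lattice:
\begin{itemize}
\item[(B1)] $W_0:=\sum_yQ_a(\cdot,y)^2/J_0(\cdot,y)$ satisfies $\Vert W_0\Vert_{L^{d/\alpha,q}+L^\infty}\le A$, and $\cD^{J_0}\le A\cD^{Q_s}$ on $L^2$.
\item[(B2)] $\cD^{Q_s}_{B_r}\le A\cD^{Q_s-|Q_a|}_{B_r}$ for $\sigma/n<r\le2$.
\item[(B3)] $\sum_{|y-x|\ge r}(Q_s+J_0)(x,y)\le Ar^{-\alpha}$ for all $x$ and $0<r\le1$, and $\omega(R)\to0$.
\item[(B4)] $\int_{B_r}(u-[u]_{B_r})^2\le Ar^\alpha\cD^{Q_s}_{B_r}(u)$ for $\sigma/n<r\le1$, and $\Vert u\Vert_{2d/(d-\alpha)}^2\le A\cD^{Q_s}(u)$, for $u\in L^2$.
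\item[(B5)] If $\alpha=2$, then $Q(x,y)=J_0(x,y)=0$ for $|x-y|>A/n$.
\end{itemize}
\end{assumption}

The hypotheses of \cite[Theorems 5.7 and 5.12]{Wei23} imply (B). Namely, (B1) follows from his (K1) because $L^\theta\subset L^{d/\alpha}+L^\infty$ for $\theta\ge d/\alpha$, and (B2) follows from his (K2). The remaining items are his tail, Poincar\'e, Sobolev and range conditions. In (B5) one may always set $J_0=0$ beyond the range of $Q$.

\begin{lemma}\label{lem:BA}
\textup{(B)} implies \textup{(A)}, and the first bound in \textup{(Tail)} then holds for $J_0$ as well.
\end{lemma}

\begin{proof}
The tail bounds follow from (B3), by dyadic summation if $\alpha<2$, and by taking $r=1/n$ and using (B5) if $\alpha=2$. Let $S=Q_s-|Q_a|$ and $D=2(Q_a)_+$. Since $S$ is symmetric, (Sec) holds and $\cD^S_B(u)\le2\int_B\Gamma^+_S(u)$. Hence (B2) and (B4), applied on a ball of radius $2r$ centered at a lattice point nearest to $z$, give (Poinc).

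Integrate (B2) with $r=2$ over the center, and use (B3) for jumps of length at least one. This gives $\cD^{Q_s}(u)\le c\Hn u^2$ with $c$ independent of $\lambda_0\ge1$. So (Sob) holds, and a small multiple $J$ of $J_0$ satisfies $\int\Gamma_J(u)\le\Hn u^2$. By (B1), $W\le V+c_0$ with $V\ge0$ and $\Vert V\Vert_{p,q}\le c_0$, where $p=d/\alpha>1$. We may assume $q\ge p$.

We use Maz'ya's truncations $u_k=(|u|-2^k)_+\wedge2^k$, $k\in\Z$. They satisfy $\sum_k\Hn{u_k}^2\le\Hn u^2$ and, by (Sob), $4^k|\{|u|\ge2^{k+1}\}|^{1-1/p}\le c\Hn{u_k}^2$. Therefore, for every set $E$,
\[
\int_EVu^2\le c\Vert V\one_E\Vert_{p,\infty}\sum_k4^k|\{|u|\ge2^{k+1}\}|^{1-1/p}\le c\Vert V\one_E\Vert_{p,\infty}\Hn u^2 .
\]
This proves the form bound for $W$. If $\lambda_0\ge8c_0$, it also shows that heavy sets satisfy $\Vert V\one_E\Vert_{p,\infty}\ge1/(8c)$. For disjoint sets $E_i$ we have, since $q/p\ge1$,
\[
\sum_i\Vert V\one_{E_i}\Vert_{p,\infty}^q\le q\sum_i\int_0^\infty t^{q-1}|E_i\cap\{V>t\}|^{q/p}dt\le q\int_0^\infty t^{q-1}|\{V>t\}|^{q/p}dt\le c .
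\]
Thus the number of disjoint heavy sets is bounded independently of $n$.
\end{proof}

From now on (A) is in force. Constants $c$ depend only on $d,\alpha,\Lambda,\lambda_0,N$. Constants $C$ may depend on further data, such as test functions, but never on $n$.

\begin{lemma}\label{lem:elem}
Let $u,v\in L^2$.
\begin{itemize}
\item[(i)] $|\cE^D(u,v)|\le(\int Wv^2)^{1/2}\Hn u$ and $|\En(u,v)|\le2\Lambda\Hn u\Hn v$.
\item[(ii)] $\Vert u\Vert_2^2\le\Lambda|\supp u|^{\alpha/d}\Hn u^2$.
\item[(iii)] If $1/n\le\rho\le1$, $\kappa\ge1$, and $f$ is supported in a ball of radius $\kappa\rho$, then
\[
\Hn f\le c\kappa^{d/2}\rho^{(d-\alpha)/2}(\Vert f\Vert_\infty+\rho\operatorname{Lip}f).
\]
\item[(iv)] Suppose that $\sum_k\chi_k^2\le1$ and $\sum_k(\chi_k(x)-\chi_k(y))^2\le c_1(1\wedge|x-y|^2/\rho(x)^2)$ for $x\in\supp u$ and all $y$, where $\rho$ is a positive function. Then
\[
\sum_k\Hn{\chi_ku}^2\le2\Hn u^2+c_1\Lambda\int(1+\rho^{-\alpha})u^2 .
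\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows from the Cauchy--Schwarz inequality, (K) and (Sec). (ii) follows from (Sob) and H\"older's inequality, and (iii) from (Tail). For (iv), write the increment of $\chi_ku$ as $\chi_k(y)(u(y)-u(x))+u(x)(\chi_k(y)-\chi_k(x))$ and use (Tail) with $r=\rho(x)\wedge1$.
\end{proof}

By a \emph{partition at scale $\rho$} we mean the family $\chi_k=\chi((\cdot-k)/\rho)$, $k\in\frac\rho d\Z^d$. Here $0\le\chi\in C_c^\infty(B_1)$ is fixed such that $\sum_k\chi_k=1$ or, if so stated, $\sum_k\chi_k^2=1$. Part (iv) applies to this family with constant $\rho$.

\subsection{Energy estimates and resolvents}

The following result is our substitute for G\r{a}rding's inequality.

\begin{proposition}\label{prop:slice}
Let $\lambda\ge\lambda_0$ and $M\ge0$. Let either $w\in L^2$, or $w$ be bounded with $\{w>0\}$ finite. If $\En_\lambda(w,\phi)\le M\Hn\phi$ whenever $0\le\phi\le w_+$, then $\Hn{w_+}\le cM$.
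\end{proposition}

\begin{proof}
We may assume $t_0:=\max w_+>0$. Note that $\{w>t\}$ is finite for every $t>0$. As long as $t_{j-1}>0$, define
\[
t_j=\inf\big\{t\ge0:\{t<w<t_{j-1}\}\text{ is light}\big\},\qquad E_j=\{t_j<w<t_{j-1}\}.
\]
Then $t_j<t_{j-1}$, and $E_j$ is light by monotone convergence. If $t_j>0$, the set $\{t_j\le w<t_{j-1}\}$ equals $\{t<w<t_{j-1}\}$ for some $t\in(0,t_j)$, so it is heavy. These heavy sets are disjoint. By (K), $t_m=0$ for some $m\le N$.

Put $V_j=(w-t_j)_+$ and $v_j=V_j-V_{j-1}$, so that
\[
w=w\wedge t_j+v_j+V_{j-1}.
\]
We test each summand with $v_j$. At points where $v_j>0$, the function $w\wedge t_j$ attains its maximum $t_j\ge0$. Hence $\En_\lambda(w\wedge t_j,v_j)\ge0$.

Next, $v_j(x)(v_j(y)-v_j(x))_+$ vanishes unless $0<v_j(x)<t_{j-1}-t_j$, that is, unless $x\in E_j$. Since $D\ge0$,
\[
\cE^D(v_j,v_j)\ge-\int_{E_j}v_j(x)\sum_y(v_j(y)-v_j(x))_+D(x,y)\ge-\Big(\int_{E_j}Wv_j^2\Big)^{1/2}\Hn{v_j}\ge-\tfrac12\Hn{v_j}^2 .
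\]
Thus $\En_\lambda(v_j,v_j)\ge\frac12\Hn{v_j}^2$. Finally, $\En_\lambda(V_{j-1},v_j)\ge\En(V_{j-1},v_j)\ge-2\Lambda\Hn{V_{j-1}}\Hn{v_j}$.

The hypothesis with $\phi=v_j$ now gives $\Hn{v_j}\le2M+4\Lambda\Hn{V_{j-1}}$, so $\Hn{V_j}\le2M+(1+4\Lambda)\Hn{V_{j-1}}$. Since $V_0=0$, $V_m=w_+$ and $m\le N$, the claim follows.
\end{proof}

Let $\Un_\lambda=(\lambda-L)^{-1}$, $\lambda>0$, be the resolvent of $\Xn$ on $L^\infty$. We write $\Vert f\Vert_{H_n^*}=\sup\{\langle f,\phi\rangle:\Hn\phi\le1\}$, which is at most $\Vert f\Vert_2$.

\begin{corollary}\label{cor:res}
For $\lambda\ge\lambda_0$, the operator $\Un_\lambda$ is bounded on $L^2$. Together with its adjoint $\hUn_\lambda$ it satisfies
\[
\Hn{\Un_\lambda f}+\Hn{\hUn_\lambda f}\le c\Vert f\Vert_{H_n^*},\qquad f\in L^2.
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:slice} for $\pm w$ gives $\Hn w\le c\Vert(\lambda-L)w\Vert_{H_n^*}$ for $w\in L^2$. The operator $\lambda-L$ is invertible on $L^2$ for large $\lambda$, hence for all $\lambda\ge\lambda_0$ by the method of continuity. As $L^2\subset L^\infty$, the inverse is $\Un_\lambda$. The bound for the adjoint follows by duality.
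\end{proof}

\section{Regularity properties of solutions}\label{sec:reg}

In this section we prove the following uniform estimate.

\begin{theorem}[H\"older estimate]\label{thm:holder}
There is $\gamma\in(0,1)$, depending only on $d,\alpha,\Lambda,\lambda_0,N$, such that for all $n$ and all bounded $u$,
\[
|u(x)-u(y)|\le c\big(\Vert u\Vert_\infty+\Vert Lu\Vert_\infty\big)|x-y|^\gamma,\qquad x,y\in\Zn.
\]
\end{theorem}

\subsection{Barriers and a maximum principle}

Fix $\beta=\min(1,3\alpha/4)$. Then $\alpha/2\le\beta<\alpha$, and $\beta>\alpha/2$ if $\alpha<2$.

\begin{lemma}\label{lem:barrier}
Let $1/n\le\rho\le r\le1$ and let $\psi:\R^d\to\R$ satisfy $|\psi(x)-\psi(y)|\le2(1\wedge|x-y|/r)$.
\begin{itemize}
\item[(i)] If $\supp\phi\subset B_\rho(z)$, then $|\En(\psi,\phi)|\le c(\rho/r)^\beta\rho^{(d-\alpha)/2}\Hn\phi$.
\item[(ii)] If $\supp\phi\subset B_r(z)$, then $|\En(\psi,\phi)|\le cr^{-\alpha/2}|\supp\phi|^{1/2}\Hn\phi$.
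\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\psi(z)=0$. Let $\zeta=\tau_{z,4\rho}$. By Lemma~\ref{lem:elem}(i) and (iii),
\[
|\En(\zeta\psi,\phi)|\le c(\rho/r)\rho^{(d-\alpha)/2}\Hn\phi .
\]
For $x\in B_\rho(z)$, (Tail) and summation over dyadic shells give, as $\beta<\alpha$,
\[
|L((1-\zeta)\psi)(x)|\le4\sum_{|y-x|\ge\rho}\Big(1\wedge\frac{|x-y|}r\Big)^\beta Q(x,y)\le c(\rho/r)^\beta\rho^{-\alpha}.
\]
Since $\Vert\phi\Vert_1\le c\rho^{(d+\alpha)/2}\Hn\phi$ by Lemma~\ref{lem:elem}(ii), assertion (i) follows.

(ii) Let $E=\supp\phi\subset\Zn$ and $\widetilde E=\bigcup_{x\in E}B_{1/(2n)}(x)\subset\R^d$. For $\eps\in(0,1)$, let $\Omega$ be the open set where the Hardy--Littlewood maximal function of $\one_{\widetilde E}$ exceeds $\eps$. It contains $\widetilde E$ and has Lebesgue measure at most $c|E|/\eps$. Put $\rho(x)=\dist(x,\Omega^c)$, so that $\rho\ge1/(2n)$ on $E$.

Take a Whitney partition of unity $(\chi_k)$ on $\Omega$, with cubes of side $\ell_k$, see \cite[Chapter VI.1]{Ste70}. The supports have bounded overlap and diameter at most $c\ell_k$. Moreover, $\rho\asymp\ell_k$ on $\supp\chi_k$, $|\nabla\chi_k|\le c/\ell_k$, and $\sum_k\ell_k^d\le c|E|/\eps$. Distinguishing whether $|x-y|\le\rho(x)/2$ or not, we see that Lemma~\ref{lem:elem}(iv) applies. It gives
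\begin{equation}\label{eq:whitney}
\sum_k\Hn{\chi_k\phi}^2\le c\Hn\phi^2+c\int\rho^{-\alpha}\phi^2\le c\Hn\phi^2+c\sum_k\ell_k^{-\alpha}\Vert\chi_k\phi\Vert_2^2,
\end{equation}
with $c$ independent of $\eps$.

Consider one of the finitely many $k$ with $\chi_k\phi\ne0$. Then $1/n\le c\ell_k$. So the disjoint balls $B_{1/(2n)}(x)$, $x\in E\cap\supp\chi_k$, lie in a ball of radius $c\ell_k$ centered at a point of $\Omega^c$. Hence $|\supp(\chi_k\phi)|\le c\eps\ell_k^d$, and Lemma~\ref{lem:elem}(ii) yields
\[
\ell_k^{-\alpha}\Vert\chi_k\phi\Vert_2^2\le c\eps^{\alpha/d}\Hn{\chi_k\phi}^2 .
\]
We fix $\eps$ so small that the last term in \eqref{eq:whitney} can be absorbed. Each $\chi_k\phi$ is supported in a ball of radius $\min(r,c\ell_k)\ge1/n$. By (i) and $\beta\ge\alpha/2$,
\[
|\En(\psi,\phi)|\le cr^{-\alpha/2}\sum_k\ell_k^{d/2}\Hn{\chi_k\phi}\le cr^{-\alpha/2}|E|^{1/2}\Hn\phi.\qedhere
\]
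\end{proof}

The next lemma combines Proposition~\ref{prop:slice} with Stampacchia's iteration.

\begin{lemma}[maximum principle]\label{lem:max}
Let $\lambda\ge\lambda_0$, $M>0$, and let $w$ be bounded with $\{w>0\}$ finite. Assume that $\En_\lambda(w,\phi)\le M|\supp\phi|^{1/2}\Hn\phi$ whenever $0\le\phi\le w_+$. Then, for every $k\ge0$,
\[
\Hn{(w-k)_+}\le cM|\{w>k\}|^{1/2},\qquad\sup w\le k+cM|\{w>k\}|^{\alpha/(2d)}.
\]
\end{lemma}

\begin{proof}
Let $a(k)=|\{w>k\}|$. Since $\En_\lambda(w-k,\phi)\le\En_\lambda(w,\phi)$ for $\phi\ge0$, the first estimate is Proposition~\ref{prop:slice} for $w-k$. By (Sob) it implies
\[
h\,a(k+h)^{\frac12-\frac\alpha{2d}}\le c_1Ma(k)^{1/2},\qquad h>0 .
\]
The choice $h=2c_1Ma(k)^{\alpha/(2d)}$ gives $a(k+h)\le a(k)/4$. When this step is iterated, the increments $h$ decrease geometrically and $a$ tends to zero. This proves the second estimate.
\end{proof}

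\begin{corollary}\label{cor:DG}
Let $1/n\le r\le1$ and let $u\ge0$ be bounded with $Lu\le r^{-\alpha}$ in $B_r$. Then
\[
\Hn{(\tau_r-u)_+}\le cr^{(d-\alpha)/2},\qquad\sup_{B_{r/2}}(1-u)\le c\big(r^{-d}|\{u<1\}\cap B_r|\big)^{\alpha/(2d)}.
\]
\end{corollary}

\begin{proof}
The function $w=\tau_r-u$ satisfies $w\le1$ and $\{w>0\}\subset\{u<1\}\cap B_r$. For $0\le\phi\le w_+$,
\[
\En_{\lambda_0}(w,\phi)\le\En(\tau_r,\phi)+(r^{-\alpha}+\lambda_0)\Vert\phi\Vert_1\le cr^{-\alpha/2}|\supp\phi|^{1/2}\Hn\phi
\]
by Lemmas~\ref{lem:barrier}(ii) and~\ref{lem:elem}(ii). Apply Lemma~\ref{lem:max} with $k=0$.
\end{proof}

\subsection{Growth lemma and H\"older estimate}

\begin{lemma}[growth lemma]\label{lem:growth}
There is $\delta\in(0,\frac12)$, depending only on $d,\alpha,\Lambda,\lambda_0,N$, with the following property. Let $\Lambda/n\le r\le1/(8\Lambda)$ and $R=\Lambda r$. Let $u\ge0$ be bounded, with $Lu\le\delta(8R)^{-\alpha}$ in $B_{8R}$ and $|\{u\ge1\}\cap B_r|\ge\frac12|B_r|$. Then $u\ge\delta/2$ in $B_{r/2}$.
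\end{lemma}

\begin{proof}
The hypotheses are preserved when $u$ is replaced by $u\wedge1$, so let $u\le1$. Following Moser, put $g=\log(1+u/\delta)$. It takes values in $[0,\ell]$, where $\ell=\log(1+1/\delta)\ge1$. From $e^t-1\ge t+\frac12t_+^2$ we get
\begin{equation}\label{eq:log}
Lg+\tfrac12\Gamma_S^+(g)\le\frac{Lu}{u+\delta}\le(8R)^{-\alpha}\qquad\text{in }B_{8R}.
\end{equation}
In particular, Corollary~\ref{cor:DG} applies to $g/\ell$ in $B_{8R}$. So $v=(\tau_{8R}-g/\ell)_+$ satisfies $\Hn v\le cR^{(d-\alpha)/2}$.

The function $g/\ell+v$ takes values in $[0,1]$ and equals $1$ on $B_{4R}$. By (Tail), $|L(g/\ell+v)|\le cR^{-\alpha}$ in $B_{2R}$. With Lemma~\ref{lem:elem}(i) and (iii) we obtain
\[
\En(g/\ell,\tau_{2R})=\En(g/\ell+v,\tau_{2R})-\En(v,\tau_{2R})\le cR^{d-\alpha}.
\]
Integrating \eqref{eq:log} against $\tau_{2R}$ therefore gives $\int_{B_R}\Gamma_S^+(g)\le c\ell R^{d-\alpha}$. We have $g=\ell$ on at least half of $B_r$, and $g\le\log2$ on $\{u<\delta\}$. By (Poinc),
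\[
\tfrac12(\ell-\log2)^2|\{u<\delta\}\cap B_r|\le\int_{B_r}(g-[g]_{B_r})^2\le c\ell r^d .
\]
Corollary~\ref{cor:DG} for $u/\delta$ now gives $1-u/\delta\le c\ell^{-\alpha/(2d)}$ in $B_{r/2}$. This is at most $\frac12$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Assume $\Vert u\Vert_\infty+\Vert Lu\Vert_\infty\le\frac12$. Let $r_k=\vartheta^k$, where $\vartheta\le1/(32\Lambda)$ and $\gamma<\alpha/2$ are chosen below. We show by induction that, for any center, $\osc_{B_{r_k}}u\le r_k^\gamma$ as long as $r_k\ge\Lambda/n$. This suffices because distinct sites have distance at least $1/n$. The case $k=0$ is clear.

Suppose that the claim holds up to $k$ and that $r_{k+1}\ge\Lambda/n$. For a suitable sign and constant $m$, the function $\tilde u=\pm2r_k^{-\gamma}(u-m)$ takes values in $[0,2]$ on $B_{r_k}$ and is at least $1$ on half of $B_{2r_{k+1}}$. Moreover, $\tilde u_-\le2\vartheta^{-\gamma j}$ on $B_{r_{k-j}}$ for $j\le k$, and $\tilde u_-\le2\vartheta^{-\gamma k}$ everywhere. By (Tail) we have in $B_{r_k/2}$
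\[
L\tilde u_+=L\tilde u+L\tilde u_-\le r_k^{-\gamma}+\sum_{j=0}^k2\vartheta^{-\gamma(j+1)}\Lambda(r_{k-j}/2)^{-\alpha}\le c\,\vartheta^{\alpha/2}r_{k+1}^{-\alpha},
\]
with $c$ independent of $\vartheta$ and $\gamma$. Fix $\vartheta$ such that $c\vartheta^{\alpha/2}\le\delta(16\Lambda)^{-\alpha}$. Lemma~\ref{lem:growth} with $r=2r_{k+1}$ gives $\tilde u\ge\delta/2$ in $B_{r_{k+1}}$. Hence $\osc_{B_{r_{k+1}}}u\le(1-\delta/4)r_k^\gamma$. It remains to choose $\gamma$ with $\vartheta^\gamma\ge1-\delta/4$.
\end{proof}

\section{Tightness}\label{sec:tight}

The maximum principle also controls exit times.

\begin{theorem}\label{thm:exit}
For $1/n\le r\le1$, $t>0$ and $x\in\Zn$,
\begin{equation}\label{eq:exit}
\PP^x\Big(\sup_{s\le t}|\Xn_s-x|\ge2r\Big)\le c\,(t/r^\alpha)^{\alpha/(4d)}.
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{eq:contain}
\lim_{R\to\infty}\ \sup_{n,x}\ \PP^x\Big(\sup_{s\le t}|\Xn_s-x|>R\Big)=0 .
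\end{equation}
\end{theorem}

\begin{proof}
For \eqref{eq:exit} we may assume $\lambda:=1/t\ge\lambda_0r^{-\alpha}$. Let $\psi=\tau_{x,r}$ and $w=\psi-\lambda\Un_\lambda\psi$. Then $\{w>0\}\subset B_r(x)$ and $\En_\lambda(w,\cdot)=\En(\psi,\cdot)$. By Lemma~\ref{lem:barrier}(ii), Lemma~\ref{lem:max} applies with $M=cr^{-\alpha/2}$. In particular $\Hn{w_+}\le cr^{(d-\alpha)/2}$. Since $\En(w\wedge0,w_+)\ge0$,
\[
\lambda\Vert w_+\Vert_2^2\le\En(\psi,w_+)-\En(w_+,w_+)\le cr^{d-\alpha}.
\]
Chebyshev's inequality and Lemma~\ref{lem:max} give $w\le k+c(\lambda r^\alpha k^2)^{-\alpha/(2d)}$ for all $k>0$. Choose $k=(\lambda r^\alpha)^{-1/4}$, and let $T$ be an independent exponential time of rate $\lambda$. Then, for every $x$,
\[
\PP^x(|\Xn_T-x|\ge r)\le w(x)\le p:=c(\lambda r^\alpha)^{-\alpha/(4d)}.
\]
Let $\xi$ be the exit time from $B_{2r}(x)$. On $\{\xi<T\}$ we have $|\Xn_T-x|\ge r$ or $|\Xn_T-\Xn_\xi|\ge r$. The strong Markov property and the lack of memory of $T$ give $\PP^x(\xi<T)\le2p$. As $\PP^x(\xi\le t)\le e\,\PP^x(\xi<T)$, this proves \eqref{eq:exit}.

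Let $\xi_0=0$, and let $\xi_{j+1}$ be the first time after $\xi_j$ at which the chain leaves $B_2(\Xn_{\xi_j})$. By \eqref{eq:exit}, $\EE^xe^{-\xi_1}\le\kappa<1$ uniformly in $n$ and $x$. Hence $\PP^x(\xi_m\le t)\le e^t\kappa^m$. A jump of length at least $a$ occurs before time $t$ with probability at most $t\omega(a)$. Outside these two events the displacement is at most $m(a+2)$, and \eqref{eq:contain} follows.
\end{proof}

\section{Convergence}\label{sec:conv}

We say that \emph{the chains converge} if, for every $x\in\R^d$ and all $x_n\in\Zn$ with $x_n\to x$, the $\PP^{x_n}$-laws of $\Xn$ converge weakly in $D([0,\infty);\R^d)$. The limits below are Feller processes and have no fixed discontinuities, so convergence in each $D([0,T];\R^d)$ follows. We begin with compactness.

\begin{theorem}\label{thm:compact}
Assume \textup{(A)}. Every subsequence has a further subsequence along which the chains converge to a conservative Feller process. Its resolvent $U_\lambda$ maps $C_0(\R^d)$ into $C^\gamma(\R^d)$, and $\sup_{\Zn}|\Un_\lambda f-U_\lambda f|\to0$ along this subsequence for all $f\in C_0(\R^d)$ and $\lambda>0$.
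\end{theorem}

\begin{proof}
We have $\Vert\lambda\Un_\lambda f\Vert_\infty\le\Vert f\Vert_\infty$ and $\Vert L\Un_\lambda f\Vert_\infty\le2\Vert f\Vert_\infty$. So the functions $\Un_\lambda f$ are uniformly H\"older continuous by Theorem~\ref{thm:holder}. They vanish at infinity uniformly in $n$ by \eqref{eq:contain}. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with uniform limits $U_\lambda f\in C_0$, first for countable dense sets of $f$ and $\lambda$. By contractivity and the resolvent identity, the limits exist for all $f$ and $\lambda$.

The operators $\lambda U_\lambda$ are positive contractions, and the $U_\lambda$ satisfy the resolvent identity. By \eqref{eq:exit}, $\lambda U_\lambda f\to f$ uniformly as $\lambda\to\infty$. By the Hille--Yosida theorem, $(U_\lambda)$ is the resolvent of a Feller semigroup, which is conservative by \eqref{eq:contain}. Let $\mathcal A$ be its generator. For each $u=U_1f$ in the domain of $\mathcal A$, the functions $u_n=\Un_1f$ satisfy
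\[
\sup_{\Zn}\big(|u_n-u|+|L^{(n)}u_n-\mathcal Au|\big)\to0 .
\]
This property implies convergence of the semigroups in the same uniform sense \cite[Theorem 1.6.1]{EtKu86}. The latter implies weak convergence of the processes in the Skorohod space whenever the initial laws converge \cite[Theorem 4.2.11]{EtKu86}.
\end{proof}

For $\alpha=2$ we need a condition that excludes homogenization effects. Let
\[
m^{(n)}(x)=\sum_{|y-x|\le1}(y-x)Q(x,y).
\]

\begin{assumption}[\textbf{Flux}]
There are sequences $(F^{(n)}_{ij})$, relatively compact in $L^2_{loc}(\R^d)$, and $(Y^{(n)}_i)$, bounded in $L^2_{loc}(\R^d)$, such that for all finitely supported $w$,
\[
\langle m_i^{(n)},w\rangle=-\sum_j\langle F_{ij}^{(n)},\nabla_j^{(n)}w\rangle+\langle Y_i^{(n)},w\rangle .
\]
\end{assumption}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2]$ and $d>\alpha$. Assume \textup{(A)} and, if $\alpha=2$, also \textup{(Flux)}. The following are equivalent.
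\begin{itemize}
\item[(a)] The chains converge.
\item[(b)] The limit $\cE(f,g)=\lim_n\En(f,g)$ exists for all $f,g\in C_c^\infty(\R^d)$.
\end{itemize}
In this case $(\cE,C_c^\infty(\R^d))$ is closable, and its closure $(\cE,\cF)$ is a regular lower bounded semi-Dirichlet form on $L^2(\R^d)$. The limit of the chains is a conservative Feller process, and it is associated with $(\cE,\cF)$.
\end{theorem}

\begin{remark}
(Flux) cannot be omitted. For symmetric nearest neighbor conductances that alternate between two values in one direction, the limit in (b) involves their arithmetic mean. The limit of the chains is well known to involve their harmonic mean.
\end{remark}

The proof requires three lemmas. The first is a compactness property of $L^{(n)}g$. For $\alpha=2$, we apply (Poinc) with $r=\Lambda/n$ and sum over all centers in $\Zn$ to get
\begin{equation}\label{eq:NN}
\Vert\nabla^{(n)}w\Vert_2\le c\Hn w .
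\end{equation}

\begin{lemma}\label{lem:comp}
Under the assumptions of Theorem~\ref{thm:main}, for $g\in C_c^\infty(\R^d)$ and $\eta>0$ there is $R>0$ such that
\[
|\En(g,w)|\le\eta\Hn w+R\Vert w\Vert_{L^2(B_R(0))}\qquad\text{for all }n\ge R,\ w\in L^2 .
\]
\end{lemma}

\begin{proof}
Let $a\ge1$ and $\supp g\subset B_a$. Outside $B_{2a}$ we have $Lg(x)=\sum_yg(y)Q(x,y)$. By (Tail), this function is bounded there by $\omega(a)\Vert g\Vert_\infty$ and has $L^1$-norm at most $\Lambda\Vert g\Vert_1$. So $\Vert Lg\Vert_{L^2(B_{2a}^c)}\le\eta/2$ for large $a$, and then $|\En(g,(1-\tau_{4a})w)|\le\frac\eta2\Hn w$. Also $\Hn{\tau_{4a}w}\le c\Hn w$ by Lemma~\ref{lem:elem}(iv). It therefore suffices to prove the lemma for $w$ supported in an arbitrary fixed ball.

Let $\alpha<2$. Take a partition at scale $\rho\le1$ and $n\ge1/\rho$. At most $C\rho^{-d}$ of the functions $\chi_kw$ are nonzero. Lemma~\ref{lem:barrier}(i) with $r=1$ and Lemma~\ref{lem:elem}(iv) give
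\[
|\En(g,w)|\le C\rho^{\beta-\alpha/2}\sum_k\rho^{d/2}\Hn{\chi_kw}\le C\rho^{\beta-\alpha/2}\big(\Hn w+\rho^{-\alpha/2}\Vert w\Vert_2\big).
\]
Since $\beta>\alpha/2$, a small $\rho$ yields the claim.

Let $\alpha=2$. By Taylor's formula and (Tail), $|Lg-m^{(n)}\cdot\nabla g|\le C$. Hence (Flux) gives
\[
|\En(g,w)|\le C\Vert w\Vert_2+\sum_{i,j}|\langle F^{(n)}_{ij},\nabla_j^{(n)}(w\,\partial_ig)\rangle| .
\]
Given $\eps>0$, compactness provides finitely many smooth functions such that, for large $n$, each $F_{ij}^{(n)}$ is within $\eps$ of one of them in $L^2$ of the relevant ball. The difference contributes at most $C\eps\Hn w$, by \eqref{eq:NN} and Lemma~\ref{lem:elem}(iv). The smooth function contributes at most $C_\eps\Vert w\Vert_2$, by summation by parts.
\end{proof}

The second lemma recovers G\r{a}rding's inequality in the limit. The drift can concentrate only at finitely many points, and these have zero capacity.

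\begin{lemma}\label{lem:closable}
Under the assumptions of Theorem~\ref{thm:main}, suppose that \textup{(b)} holds. Fix a free ultrafilter $\mathcal U$ on $\N$ and put $\Vert\phi\Vert_*=\lim_{\mathcal U}\Hn\phi$ for $\phi\in C_c^\infty(\R^d)$. There is $\lambda_1\ge\lambda_0$ such that
\begin{equation}\label{eq:garding}
\cE_{\lambda_1}(\phi,\phi)\ge\tfrac14\Vert\phi\Vert_*^2,\qquad|\cE(f,\phi)|\le2\Lambda\Vert f\Vert_*\Vert\phi\Vert_*,\qquad f,\phi\in C_c^\infty(\R^d).
\end{equation}
Moreover, $(\cE,C_c^\infty(\R^d))$ is closable.
\end{lemma}

\begin{proof}
The norm $\Vert\cdot\Vert_*$ is finite by Lemma~\ref{lem:elem}(iii), and the second estimate follows from Lemma~\ref{lem:elem}(i).

Call $E\subset\R^d$ \emph{essential} if $\{n:E\cap\Zn\text{ is heavy}\}\in\mathcal U$. Supersets of essential sets are essential, and there are no $N$ disjoint essential sets. So the set $P$ of points all of whose neighborhoods are essential is finite.

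We claim that, for some $\rho\in(0,1)$, no compact subset of $\R^d\setminus P$ of diameter at most $2\rho$ is essential. Otherwise there are essential compact sets $E_j\subset\R^d\setminus P$ with diameters tending to zero. Along a subsequence they tend to infinity or to a point, which must lie in $P$. In both cases infinitely many of them are pairwise disjoint, a contradiction.

Let $\phi\in C_c^\infty(\R^d\setminus P)$, and take a partition at scale $\rho$ with $\sum_k\chi_k^2=1$. For all $n$ in a set belonging to $\mathcal U$, the finitely many nonempty sets $\supp(\chi_k\phi)$ are light. For such $n$, Lemma~\ref{lem:elem}(iv) and (i) give
\begin{gather*}
\int W\phi^2\le\frac14\sum_k\Hn{\chi_k\phi}^2\le\frac12\Hn\phi^2+c\rho^{-\alpha}\Vert\phi\Vert_2^2,\\
\En_{\lambda_0}(\phi,\phi)\ge\frac12\Hn\phi^2-\frac12\int W\phi^2\ge\frac14\Hn\phi^2-c\rho^{-\alpha}\Vert\phi\Vert_2^2 .
\end{gather*}
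This proves \eqref{eq:garding} for such $\phi$, with $\lambda_1=\lambda_0+c\rho^{-\alpha}$. A general $\phi$ can be cut off smoothly in the $\eps$-neighborhood of $P$. By Lemma~\ref{lem:elem}(iii), this changes it by $O(\eps^{(d-\alpha)/2})$ in $\Vert\cdot\Vert_*$. Hence \eqref{eq:garding} holds for all $\phi$.

Finally, let $(\phi_k)$ be Cauchy for $\Vert\cdot\Vert_*$ with $\phi_k\to0$ in $L^2(\R^d)$. Passing to the limit in Lemma~\ref{lem:comp} shows that $\cE(g,\phi_k)\to0$ for each $g\in C_c^\infty$. Write
\[
\cE_{\lambda_1}(\phi_k,\phi_k)=\cE_{\lambda_1}(\phi_k-\phi_l,\phi_k)+\cE_{\lambda_1}(\phi_l,\phi_k),
\]
and let first $k\to\infty$ and then $l\to\infty$. It follows that $\Vert\phi_k\Vert_*\to0$.
\end{proof}

The third lemma approximates sequences of bounded energy by fixed test functions.

\begin{lemma}\label{lem:smooth}
Along some subsequence, let $\Hn{v_n}\le1$ and let $v_n$ converge weakly in $L^2(\R^d)$. For each $\rho\le1/(4\Lambda)$ there is $v^\rho\in C_c^\infty(\R^d)$ such that, along this subsequence,
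\[
\limsup_n\Hn{v^\rho}\le c,\qquad\limsup_n\Vert v_n-v^\rho\Vert_{L^2(B_{1/\rho}(0))}\le c\rho^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Take a partition at scale $\rho$ and $n\ge\Lambda/\rho$. Put
\[
a_k=[v_n]_{B_{4\rho}(k)},\qquad o_k=\int_{B_{4\rho}(k)}(v_n-a_k)^2,\qquad\tilde v_n=\sum_ka_k\chi_k .
\]
By Jensen's inequality, (Poinc) and bounded overlap, $\Vert v_n-\tilde v_n\Vert_2^2\le\sum_ko_k\le c\rho^\alpha$. For $x\in B_\rho(k)$ and $|y-x|\le\rho$,
\[
\tilde v_n(y)-\tilde v_n(x)=\sum_{|l-k|<3\rho}(a_l-a_k)(\chi_l(y)-\chi_l(x)).
\]
For these $l$ we have $B_\rho(k)\subset B_{4\rho}(l)$, so $(a_l-a_k)^2\le c\rho^{-d}(o_k+o_l)$. By (Tail), jumps of length at most $\rho$ contribute at most $c\rho^{-\alpha}\sum_ko_k$ to $\int\Gamma_S(\tilde v_n)$. The longer jumps contribute at most $2\int\Gamma_S(v_n)+c\rho^{-\alpha}\Vert v_n-\tilde v_n\Vert_2^2$. Thus $\Hn{\tilde v_n}\le c$.

Choose $\zeta\in C_c^\infty$ with $\one_{B_{1/\rho}}\le\zeta\le1$ and $|\nabla\zeta|\le1$. Then $\Hn{\zeta\tilde v_n}\le c$ by Lemma~\ref{lem:elem}(iv). By weak convergence, each $a_k$ converges as $n\to\infty$. So $\zeta\tilde v_n$ converges in $C^1$ to some $v^\rho\in C_c^\infty$, and $\Hn{\zeta\tilde v_n-v^\rho}\to0$ by Lemma~\ref{lem:elem}(iii).
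\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b). Let $(\cE,\cF)$ be the closure given by Lemma~\ref{lem:closable}, and let $(\cdot,\cdot)$ be the scalar product of $L^2(\R^d)$. For $\lambda>\lambda_1$, the Lax--Milgram theorem yields the resolvent $G_\lambda$, with $\cE_\lambda(G_\lambda f,v)=(f,v)$ for $v\in\cF$. Let $U_\lambda$ belong to any subsequence as in Theorem~\ref{thm:compact}. We claim that
\begin{equation}\label{eq:ident}
U_\lambda f=G_\lambda f\quad\text{a.e.},\qquad f\in C_c^\infty(\R^d),\ \lambda>\lambda_1 .
\end{equation}

Let $h\in C_c^\infty$ and $v_n=\hUn_\lambda h$. By Corollary~\ref{cor:res}, $\Hn{v_n}\le C$, so $v_n\to v$ weakly in $L^2(\R^d)$ along a further subsequence. Let $v^\rho$ be given by Lemma~\ref{lem:smooth}. By (b) and Lemma~\ref{lem:elem}(i), the family $(v^\rho)$ is bounded in $\cF$. By weak lower semicontinuity, $v^\rho\to v$ in $L^2_{loc}$ as $\rho\to0$. Hence $v\in\cF$ and $v^\rho\to v$ weakly in $\cF$.

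For $g\in C_c^\infty$, $\eta>0$ and small $\rho$, Lemma~\ref{lem:comp} applied to $v_n-v^\rho$ gives
\[
\limsup_n|\En(g,v_n)-\cE(g,v^\rho)|\le C\eta+CR\rho^{\alpha/2}.
\]
Letting $\rho\to0$ and then $\eta\to0$, we get $\En(g,v_n)\to\cE(g,v)$. Since $\En_\lambda(g,v_n)=\langle g,h\rangle$, it follows that $\cE_\lambda(g,v)=(g,h)$. By density this holds for all $g\in\cF$. Taking $g=G_\lambda f$, we find
\[
(G_\lambda f,h)=(f,v)=\lim_n\langle f,v_n\rangle=\lim_n\langle\Un_\lambda f,h\rangle=(U_\lambda f,h),
\]
which is \eqref{eq:ident}.

Since $U_\lambda f$ is continuous, \eqref{eq:ident} determines the Feller process. All subsequential limits therefore coincide, and (a) holds. By \eqref{eq:ident}, the limit is associated with $(\cE,\cF)$ and $\lambda G_\lambda$ is sub-Markovian. For a lower bounded closed form, the latter is equivalent to the semi-Dirichlet property \cite[Section 1.1]{Osh13}. The form is regular because $C_c^\infty$ is a core.

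Conversely, assume (a). By Theorem~\ref{thm:compact}, the resolvents converge along the full sequence. Let $f,g\in C_c^\infty$, $\lambda\ge\lambda_0$, and
\[
w_n=g-\lambda\hUn_\lambda g=-\hUn_\lambda L^*g .
\]
By Lemma~\ref{lem:elem}(i), $\Vert L^*g\Vert_{H_n^*}\le2\Lambda\Hn g$. So Corollary~\ref{cor:res} gives $\Hn{w_n}\le C$, with $C$ independent of $\lambda$. From $\En_\lambda(w_n,w_n)=\En(w_n,g)$ we deduce $\lambda\Vert w_n\Vert_2^2\le C$. Now
\[
\En(f,g)=\lambda\langle f-\lambda\Un_\lambda f,g\rangle+\En(f,w_n).
\]
The first term on the right converges as $n\to\infty$. By Lemma~\ref{lem:comp}, the second is at most $C\eta+CR\lambda^{-1/2}$ in absolute value for large $n$. Choosing first $\eta$ small and then $\lambda$ large shows that $(\En(f,g))_n$ is a Cauchy sequence.
\end{proof}

\subsection{Approximation of strongly local forms}

Let $\alpha=2$, $d\ge3$, and assume (B). We recall the discrete coefficients of \cite{BKU10,DeKu13,Wei23}. Choose a shortest nearest neighbor path from $y$ to $x$ uniformly at random. Let $P_j^{x,y}(z)$ be the probability that it steps from $z$ to $z+e_j/n$, minus the probability of the reverse step. Then
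\begin{equation}\label{eq:path}
w(x)-w(y)=\frac1n\sum_{j,z}P_j^{x,y}(z)\nabla_j^{(n)}w(z).
\end{equation}
With $\Cn_s,\Cn_a$ the symmetric and antisymmetric parts of $\Cn$, set
\[
F^{(n)}_{ij}(z)=\sum_{x,y}n(x_i-y_i)P_j^{x,y}(z)\Cn_s(x,y),\qquad B_i^{(n)}(z)=n\sum_{x,y}P_i^{x,y}(z)\Cn_a(x,y).
\]

\begin{theorem}[central limit theorem]\label{thm:CLTl}
Assume \textup{(B)} with $\alpha=2$, and let $F_{ij}^{(n)}\to a_{ij}$ in $L^1_{loc}(\R^d)$. Then the chains converge if and only if $B^{(n)}$ converges in the sense of distributions. If $b$ denotes the limit of $B^{(n)}$, the limit process is the Feller process associated with
\begin{equation}\label{eq:localform}
\cE(f,g)=\int_{\R^d}\big(a_{ij}\partial_if\,\partial_jg+2b_i\partial_if\,g\big)\,dx,\qquad\cF=H^1(\R^d).
\end{equation}
\end{theorem}

\begin{proof}
By (B3) and (B5), the functions $F^{(n)}$ are uniformly bounded, so they converge in $L^2_{loc}$. The Cauchy--Schwarz inequality gives $n\sum_y|\Cn_a(x,y)|\le CW_0(x)^{1/2}$, and $W_0$ is bounded in $L^1_{loc}$ by (B1). Hence $B^{(n)}$ and $Y^{(n)}(x):=\sum_y(y-x)Q_a(x,y)$ are bounded in $L^2_{loc}$. For $n\ge A$, symmetrization and \eqref{eq:path} give
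\[
\langle m_i^{(n)}-Y_i^{(n)},w\rangle=-n^{2-d}\sum_{x,y}(x_i-y_i)(w(x)-w(y))\Cn_s(x,y)=-\sum_j\langle F_{ij}^{(n)},\nabla^{(n)}_jw\rangle .
\]
So (Flux) holds, and Theorem~\ref{thm:main} applies by Lemma~\ref{lem:BA}. For $f,g\in C_c^\infty$, formula \eqref{eq:path}, Taylor's formula and the above bounds yield
\begin{align*}
\En(f,g)&=n^{2-d}\sum_{x,y}(f(x)-f(y))\big[(g(x)-g(y))\Cn_s(x,y)+2g(x)\Cn_a(x,y)\big]\\
&=\int_{\R^d}\big(F_{ij}^{(n)}\partial_if\,\partial_jg+2B_i^{(n)}\partial_if\,g\big)\,dx+O(1/n).
\end{align*}
Thus (b) is equivalent to distributional convergence of $B^{(n)}$. For necessity, take $f(x)=x_i$ near $\supp g$. By \eqref{eq:NN}, (B3) and (B5), the norm $\Vert\cdot\Vert_*$ is equivalent to the $H^1$-norm, so $\cF=H^1(\R^d)$.
\end{proof}

\begin{theorem}[concrete approximation]\label{thm:approxl}
Let $d\ge3$. Let $a$ be symmetric, bounded and uniformly elliptic, and let $b\in L^{d,q}(\R^d)+L^\infty(\R^d)$ with $q<\infty$. Then there are conductances satisfying \textup{(B)} whose chains converge to the process associated with \eqref{eq:localform}.
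\end{theorem}

\begin{proof}
By \cite[Theorem 5.5]{DeKu13}, see also the proof of \cite[Theorem 5.9]{Wei23}, there are symmetric rates $Q^0\le Cn^2$ of range $C/n$, at least $\eps n^2$ between neighbors, whose coefficients $F^{(n)}$ tend to $a$ in $L^1_{loc}$. Let $b^{(n)}(z)$ be the mean of $b$ over $I_z$. Then $|b^{(n)}|\le Cn$ and $b^{(n)}\to b$ in $L^1_{loc}$. Averaging contracts $L^1$ and $L^\infty$, so by interpolation $(b^{(n)})$ is bounded in $L^{d,q}+L^\infty$.

Add to $Q^0$ the rate $2n(b^{(n)}_i(z))_+$ from $z+e_i/n$ to $z$, and the rate $2n(b_i^{(n)}(z))_-$ in the opposite direction. The resulting rates satisfy $Q^0\le Q\le CQ^0$, and (B) holds with $J_0(x,y)=n^2\one_{\{|x-y|=1/n\}}$. We have $B^{(n)}=b^{(n)}$, while $F_{ij}^{(n)}$ changes by $\delta_{ij}|b_i^{(n)}|/n$, which tends to zero in $L^1_{loc}$. Theorem~\ref{thm:CLTl} applies.
\end{proof}

The next example shows that (B1) cannot be relaxed in the Lorentz scale. It is a lattice version of the classical trapping of a Bessel process by a strong inward drift.

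\begin{example}[optimality]\label{ex:sharp}
Let $d\ge3$ and $\rho_n=n^{-1/4}$. Start from the rate $n^2$ between neighbors. For $0<|x|<\rho_n$ and $x_i\ne0$, add the rate $(d+3)n|x_i|/|x|^2$ from $x$ to $x-\operatorname{sgn}(x_i)e_i/n$. All rates between neighbors lie in $[n^2,(d+4)n^2]$. So, with $J_0$ as in the preceding proof, all parts of (B) other than the bound on $W_0$ hold. Moreover,
\[
W_0(x)\le C(|x|+1/n)^{-2}\one_{B_{2\rho_n}}(x).
\]
Thus $W_0$ is bounded in $L^{d/2,\infty}$ and tends to zero in $L^\theta$ for every $\theta<d/2$. Also $F^{(n)}\to\mathrm{Id}$ and $B^{(n)}\to0$ in $L^1_{loc}$. However, $V(x)=|x|^4$ satisfies in $B_{\rho_n}$
\[
LV(x)\le4(d+2)|x|^2-4(d+3)|x|^2+C|x|/n+Cn^{-2}\le Cn^{-2}.
\]
By Dynkin's formula, the chain started at $0$ leaves $B_{\rho_n}$ before time $t$ with probability at most $Ctn^{-2}\rho_n^{-4}=Ct/n$. It converges to the constant path, and not to Brownian motion.
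\end{example}

\subsection{Approximation of nonlocal forms}

Let $\alpha<2$, and define the jump measures
\[
K^{(n)}=n^{\alpha-d}\sum_{x,y}\Cn(x,y)\,\delta_{(x,y)} .
\]

\begin{theorem}[central limit theorem]\label{thm:CLTnl}
Assume \textup{(B)} with $\alpha<2$. The chains converge if and only if $K^{(n)}$ converges vaguely on $(\R^d\times\R^d)\setminus\mathrm{diag}$. If $K$ denotes the limit measure, the limit process is the Feller process associated with the closure of
\begin{equation}\label{eq:nlform}
\cE(f,g)=\lim_{\eps\searrow0}2\iint_{|x-y|>\eps}(f(x)-f(y))g(x)\,K(dx,dy),\qquad f,g\in C_c^\infty(\R^d).
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main}. If $f$ and $g$ have disjoint supports, then $\En(f,g)=-2\iint g(x)f(y)\,dK^{(n)}$. By (Tail), the measures $K^{(n)}$ are uniformly bounded on compact sets off the diagonal. Hence (b) implies vague convergence.

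Conversely, let $K^{(n)}\to K$ vaguely. We split $Q=Q_s+Q_a$ and use Lemma~\ref{lem:BA}. The jumps of length at most $\eps\le1$ contribute to $\En(f,g)$, in absolute value, at most
\[
C\eps^{2-\alpha}+C\int|g(x)|\,W_0(x)^{1/2}\Big(\sum_{|y-x|\le\eps}|x-y|^2J_0(x,y)\Big)^{1/2}\le C\eps^{1-\alpha/2}.
\]
The jumps of length at least $R$ contribute at most $C\omega(R)$. For all $\eps$ and $R$ outside a countable set, the contribution of the remaining jumps converges to the corresponding integral against $K$. Letting $R\to\infty$ and $\eps\to0$ proves (b) and \eqref{eq:nlform}. The exceptional values of $\eps$ are covered by right-continuity of the integral in $\eps$.
\end{proof}

In the situation of \cite[Theorem 5.12]{Wei23}, the limit form has $C_c^{lip}(\R^d)$ as a core, hence also $C_c^\infty(\R^d)$ by mollification. It therefore coincides with the closure of \eqref{eq:nlform}.

\begin{theorem}[concrete approximation]\label{thm:approxnl}
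Let $\alpha<2$ and $K(x,y)\asymp|x-y|^{-d-\alpha}$. Assume that $W_K=\int_{\R^d}K_a(\cdot,y)^2/K_s(\cdot,y)\,dy$ belongs to $L^{d/\alpha,q}(\R^d)+L^\infty(\R^d)$ for some $q<\infty$. Then there are conductances satisfying \textup{(B)} whose chains converge to the process associated with \eqref{eq:nlform} for the measure $K(x,y)\,dx\,dy$.
\end{theorem}

\begin{proof}
We average over cells, as in \cite{HuKa07,MSS18,Wei23}. For $x\ne y$, let $\Cn(x,y)=1$ if the closures of $I_x$ and $I_y$ meet, and
\[
\Cn(x,y)=n^{d-\alpha}\int_{I_x}\int_{I_y}K(z,z')\,dz'\,dz
\]
otherwise. Then $\Cn(x,y)\asymp|nx-ny|^{-d-\alpha}$. With $J_0=Q_s$, this gives (B2) and (B3). It also reduces (B4) to the standard fractional Poincar\'e and Sobolev inequalities on $\Z^d$. By the Cauchy--Schwarz inequality, $W_0(x)$ is at most twice the mean of $W_K$ over $I_x$, which gives (B1). Since $K^{(n)}\to K\,dx\,dy$ vaguely off the diagonal, Theorem~\ref{thm:CLTnl} applies.
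\end{proof}

\end{document}
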